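\documentclass[a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gauss}[2]{\left[\begin{smallmatrix}{#1}\\{#2}\end{smallmatrix}\right]_q}

\title{A short proof of the LMRD bounds for constant dimension codes and of their tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Heinlein's theorem on constant dimension codes that
contain a lifted maximum rank distance code. Counting ordered tuples of vectors
removes all estimates of $q$-binomial coefficients. A single product
construction settles every tightness statement of the theorem, and it shows
that the bound is attained whenever $v\le 3d/2$.

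\smallskip
\noindent\textbf{Keywords:}
constant dimension codes, subspace distance, lifted maximum rank distance
codes, partial spreads.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a prime power $q$ and let $V=\F_q^v$. The subspace distance of two
$k$-dimensional subspaces, or $k$-subspaces, $U$ and $W$ of $V$ is
$2(k-\dim(U\cap W))$. For even $d$, a $(v,N,d;k)_q$ constant dimension code
(CDC) is a set of $N$ such subspaces, its codewords, with pairwise distance at
least $d$. We write $A_q(v,d;k)$ for the largest possible $N$. The $q$-binomial
coefficients are $\gauss{a}{b}=\prod_{i=0}^{b-1}(q^a-q^i)/(q^b-q^i)$. They
satisfy $\gauss{a}{b}=\gauss{a}{a-b}$ for $0\le b\le a$, and we abbreviate
$[a]_q=\gauss{a}{1}$.

Let $2\le d/2\le k\le v/2$. A maximum rank distance (MRD) code is a set of
$q^{(v-k)(k-d/2+1)}$ matrices in $\F_q^{k\times(v-k)}$, any two of which differ
by a matrix of rank at least $d/2$. MRD codes exist for all these parameters
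\cite{Delsarte,Gabidulin}, and this is the only result that we use without
proof. Replacing each matrix $A$ by its graph $L_A=\{(x,xA)\mid x\in\F_q^k\}$
gives a $(v,q^{(v-k)(k-d/2+1)},d;k)_q$ CDC, called a lifted MRD (LMRD) code
\cite{SKK}.

Etzion and Silberstein bounded the size of a CDC containing an LMRD code for
$d=2(k-1)$ and for $d=k$ \cite[Theorems~10 and~11]{ES13}. Heinlein extended
their bounds to all $k<3d/2$ and identified cases of equality
\cite[Proposition~1]{Heinlein}. Kurz later removed the restriction on $k$
\cite{Kurz20}. We prove Heinlein's theorem in the following slightly stronger
form.

\begin{proposition}\label{prop:main}
Let $2\le d/2\le k\le v/2$ and let $C$ be a $(v,\#C,d;k)_q$ CDC containing an
LMRD code.
\begin{enumerate}
\item[(i)] If $k<d$, then
\[
\#C\le q^{(v-k)(k-d/2+1)}+A_q(v-k,2(d-k);d/2).
\]
For $v<3d/2$ the last summand equals $1$.
\item[(ii)] If $d\le k<3d/2$, then
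\begin{align*}
\#C\le{}& q^{(v-k)(k-d/2+1)}+A_q(v-k,3d-2k;d)\\
&+q^{(k-d+1)(v-k-d/2)}\,
\frac{\gauss{v-k}{d/2}\gauss{k}{d-1}}{\gauss{k-d/2}{d/2-1}}.
\end{align*}
\item[(iii)] If $d=2k$ or $v\le 3d/2$, then every LMRD code extends to a CDC
attaining the bound in~(i). This includes $(v,d,k)=(6+3l,4+2l,3+l)$ and
$(v,d,k)=(6l,4l,3l)$ for all $l\ge1$.
\item[(iv)] If $d=2k$ and the remainder $r$ of $v$ modulo $k$ satisfies
$[r]_q<k$, then the bound in~(i) equals $A_q(v,d;k)$.
\end{enumerate}
\end{proposition}

Our proof differs from the earlier ones in two places.

The first is~(ii). The double counting behind it goes back to \cite{ES13}. In
\cite{Heinlein} and in the work of Kurz (\cite[Lemma~4.1]{Kurz19},
\cite{Kurz20}) one counts subspaces, and then has to compare products of
$q$-binomial coefficients. We count ordered tuples of vectors. The comparison
can then be made factor by factor: at most $d/2$ factors shrink, none by more
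than a half, while $d/2$ factors at least double.

The second is~(iii). In \cite{Heinlein} four cases are treated separately, among
them the two families with $v=3d/2$. The tools are the Echelon--Ferrers
construction \cite{ES09}, rank metric codes with prescribed zeros, and known
sizes of optimal partial spreads. We take an optimal code for the last summand
in~(i), whose size we never need to know, and multiply each of its codewords by
a subspace orthogonal to it. Such products are instances of the coset
construction of Heinlein and Kurz \cite{HK}, so our contribution is the choice
of the second factor. We are not aware of an earlier proof of tightness for all
parameters with $v=3d/2$.

Part~(iv) rests on a theorem of N\u{a}stase and Sissokho \cite{NS}, which is
quoted in \cite{Heinlein}. We include a brief proof of it.

Section~\ref{sec:prelim} fixes the notation. The upper bounds are derived in
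Section~\ref{sec:bounds} and their tightness is treated in
Section~\ref{sec:tight}. Section~\ref{sec:proof} assembles
Proposition~\ref{prop:main}, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

Throughout, we put
\[
\delta=d/2,\qquad n=v-k,\qquad s=k-\delta,
\]
so that $2\le\delta\le k\le n$. A set of $k$-subspaces has minimum distance at
least $d$ if and only if
\begin{equation}\label{eq:dist}
\dim(U\cap W)\le s\qquad\text{for all distinct members $U$ and $W$.}
\end{equation}
We identify $V$ with $\F_q^k\times\F_q^n$ and set
\[
\Gamma=\{0\}\times\F_q^n,\qquad t(U)=\dim(U\cap\Gamma).
\]
An LMRD code has $q^{n(s+1)}$ codewords, each of which meets $\Gamma$
trivially.

\section{Upper bounds for CDCs containing LMRDs}\label{sec:bounds}

Let $C$ be a $(v,\#C,d;k)_q$ CDC containing an LMRD code $M$. We sort the
codewords by the value of $t$. The first two lemmata are known, and we prove
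them for completeness. The idea of the second is credited in \cite{Heinlein} to
Ahlswede and Aydinian \cite{AA}.

\begin{lemma}[{cf.\ \cite[Lemma~4]{ES13}}]\label{lem:small}
Every $U\in C$ with $t(U)<\delta$ belongs to $M$.
\end{lemma}
\begin{proof}
The projection of $U$ to $\F_q^k$ has dimension $k-t(U)\ge s+1$. So $U$
contains vectors $(x_0,y_0),\dots,(x_s,y_s)$ with $x_0,\dots,x_s$ linearly
independent. The map $A\mapsto(x_0A,\dots,x_sA)$ is injective on the MRD code
underlying $M$, because the difference of two distinct members has a left
kernel of dimension at most $s$. Domain and target both have $q^{n(s+1)}$
elements, so the value $(y_0,\dots,y_s)$ is taken at some $A$. Then
$\dim(U\cap L_A)\ge s+1$, and $U=L_A$ by~\eqref{eq:dist}.
\end{proof}

\begin{lemma}[{cf.\ \cite[Section~3]{Heinlein}}]\label{lem:large}
For an integer $m>s$, at most $A_q(n,2(m-s);m)$ codewords $U\in C$ have
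$t(U)\ge m$.
\end{lemma}
\begin{proof}
Choose an $m$-subspace of $U\cap\Gamma$ for each such $U$. By~\eqref{eq:dist},
any two of the chosen subspaces of $\Gamma$ meet in dimension at most $s<m$.
Hence they are distinct and have distance at least $2(m-s)$.
\end{proof}

The remaining codewords are handled by the following count.

\begin{lemma}\label{lem:middle}
If $d\le k<3\delta$, then the number of $U\in C$ with $\delta\le t(U)<d$ is at
most
\[
q^{(k-d+1)(n-\delta)}\,
\frac{\gauss{n}{\delta}\gauss{k}{d-1}}{\gauss{k-\delta}{\delta-1}}.
\]
\end{lemma}
\begin{proof}
Put $c=k-d+1$. The hypothesis says that $1\le c\le\delta$. A \emph{frame} is a
sequence of $c$ vectors that are linearly independent modulo $\Gamma$, followed
by $\delta$ linearly independent vectors of $\Gamma$. A frame spans a subspace
of dimension $c+\delta=s+1$, so it lies in at most one codeword.

Consider a $w$-subspace that meets $\Gamma$ in dimension $t$, where
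$\delta\le t\le w-c$. Choosing the vectors one at a time shows that it contains
exactly
\[
F(w,t)=\prod_{i=0}^{c-1}(q^w-q^{t+i})\prod_{j=0}^{\delta-1}(q^t-q^j)
\]
frames. Thus $V$ contains $F(v,n)$ frames, and a codeword with
$\delta\le t(U)\le d-1=k-c$ contains $F(k,t(U))$ of them.

For $\delta<t\le k-c$ and $0\le i<c$ we have $t+i<k$, and therefore
\[
q^k-q^{t+i}\ge\tfrac12q^k\ge\tfrac12(q^k-q^{\delta+i}),
\qquad
q^t-q^j\ge2(q^\delta-q^j).
\]
Multiplying gives $F(k,t)\ge2^{\delta-c}F(k,\delta)\ge F(k,\delta)$. So every
codeword in question contains at least $F(k,\delta)$ frames, and their number
is at most
\[
\frac{F(v,n)}{F(k,\delta)}
=\prod_{i=0}^{c-1}\frac{q^n(q^k-q^i)}{q^\delta(q^{k-\delta}-q^i)}
\prod_{j=0}^{\delta-1}\frac{q^n-q^j}{q^\delta-q^j}
=q^{c(n-\delta)}\frac{\gauss{k}{c}}{\gauss{k-\delta}{c}}\gauss{n}{\delta}.
\]
This is the stated number, since $k-c=d-1$ and $k-\delta-c=\delta-1$.
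\end{proof}

\section{Tightness of the bounds}\label{sec:tight}

One construction covers all cases of equality in Proposition~\ref{prop:main}.

\begin{lemma}\label{lem:product}
Let $d=2k$ or $v\le3\delta$, and let $E$ be a set of $\delta$-subspaces of
$\F_q^n$ that pairwise meet in dimension at most $s$. Then every LMRD code $M$
is contained in a $(v,\#M+\#E,d;k)_q$ CDC.
\end{lemma}
\begin{proof}
As $k\le n$, we may regard $\F_q^k$ as a subspace of $\F_q^n$, which we equip
with the standard bilinear form. For $Y\in E$, orthogonality to $Y$ imposes
$\delta$ linear conditions. So there is an $s$-subspace
$Z_Y\le\F_q^k\cap Y^\perp$. We add to $M$ the $k$-subspaces
\[
U_Y=Z_Y\times Y\le\F_q^k\times\F_q^n,\qquad Y\in E.
\]
They are distinct and not in $M$, because $U_Y\cap\Gamma=\{0\}\times Y$. We
check~\eqref{eq:dist}.

A codeword $L\in M$ meets the $\delta$-subspace $U_Y\cap\Gamma$ of $U_Y$
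trivially, so $\dim(L\cap U_Y)\le k-\delta=s$. For $Y\ne Y'$ in $E$ we have
\[
U_Y\cap U_{Y'}=(Z_Y\cap Z_{Y'})\times(Y\cap Y'),
\]
so it suffices to show $Z_Y\cap Z_{Y'}=\{0\}$. If $d=2k$, this holds because
$s=0$. If $v\le3\delta$, then $\dim(Y+Y')\ge2\delta-s=3\delta-k\ge n$, and
hence $Z_Y\cap Z_{Y'}\le(Y+Y')^\perp=\{0\}$.
\end{proof}

For $d=2k$ we also need an upper bound for arbitrary CDCs. The proof below is a
condensed version of the known descent through hyperplanes. It is used in
\cite{NS}, following Beutelspacher \cite{Beutelspacher}, and it is recast in
terms of divisible point sets in \cite{HKK,KK}.

\begin{lemma}[{\cite[Theorem~5]{NS}}]\label{lem:spread}
Let $v=ak+r$ with $a\ge2$, $0\le r<k$, and $[r]_q<k$. Then
$A_q(v,2k;k)\le1+\sum_{i=1}^{a-1}q^{ik+r}$.
\end{lemma}
\begin{proof}
Suppose that $P$ is a set of $N=2+\sum_{i=1}^{a-1}q^{ik+r}$ subspaces of
dimension $k$ that pairwise meet trivially. For a subspace $W$ of dimension
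$v-k+j$, where $1\le j\le k$, let
\[
h(W)=[\dim W]_q-\sum_{U\in P}[\dim(U\cap W)]_q,
\qquad
b(W)=\frac{h(W)+[j]_q}{q^j}.
\]
Here $h(W)\ge0$ counts the $1$-subspaces of $W$ that lie in no member of $P$.
All dimensions in the formula for $h(W)$ are at least $j$. Modulo $q^j$ we have
$[x]_q\equiv[j]_q$ for $x\ge j$, and $N\equiv2$. Hence $h(W)\equiv-[j]_q$, so
$b(W)$ is a positive integer. Moreover,
\[
h(V)=[v]_q-N[k]_q=[k+r]_q-2[k]_q=q^k[r]_q-[k]_q,
\]
which means that $b(V)=[r]_q$.

A $1$-subspace of $W$ lies in a proportion $[\dim W-1]_q/[\dim W]_q<1/q$ of the
hyperplanes of $W$. So some hyperplane $W'$ of $W$ has $q\,h(W')\le h(W)$. If
$j\ge2$, this and $q[j-1]_q<[j]_q$ give $b(W')<b(W)$. Taking $k-1$ such steps
from $V$ produces $k$ distinct positive integers that are at most $[r]_q$. This
contradicts $[r]_q<k$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main} and remarks}\label{sec:proof}

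By Lemma~\ref{lem:small}, every codeword of $C$ outside the LMRD code has
$t(U)\ge\delta$.

\medskip\noindent
(i) Here $\delta>s$ and $2(\delta-s)=2(d-k)$, so the bound is
Lemma~\ref{lem:large} with $m=\delta$. Two $\delta$-subspaces that meet in
dimension at most $s$ span at least $3\delta-k$ dimensions. If $v<3\delta$,
this exceeds $n$, and since $\delta\le n$ we get $A_q(n,2(d-k);\delta)=1$.

\medskip\noindent
(ii) Here $d>s$ and $2(d-s)=3d-2k$. Add the bound of Lemma~\ref{lem:large} for
$m=d$ and the bound of Lemma~\ref{lem:middle}.

\medskip\noindent
(iii) Either hypothesis implies $k<d$, as $k\le v/2$. Apply
Lemma~\ref{lem:product} to an $(n,\#E,2(d-k);\delta)_q$ CDC $E$ of maximum
size. Both listed families satisfy $v=3d/2$ and $2\le d/2\le k\le v/2$.

\medskip\noindent
(iv) Write $v=ak+r$. Since LMRD codes exist, (iii) gives
\[
q^{u-k}+A_q(u-k,2k;k)\le A_q(u,2k;k)\qquad\text{for all }u\ge2k.
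\]
Start from $A_q(k+r,2k;k)\ge1$ and apply this for $u=2k+r,3k+r,\dots,v$. We
obtain
\[
1+\sum_{i=1}^{a-1}q^{ik+r}\le q^{v-k}+A_q(v-k,2k;k)\le A_q(v,2k;k).
\]
The middle term is the bound in~(i), and Lemma~\ref{lem:spread} forces equality
throughout. \qed

\begin{remark}
Frames also work for $k\ge3d/2$, the range added in \cite{Kurz20}. Let
$1\le l<\lfloor k/\delta\rfloor$. Use frames that consist of
$c=k-(l+1)\delta+1$ vectors independent modulo $\Gamma$ and $l\delta$
independent vectors of $\Gamma$. For $l\delta<t<(l+1)\delta$, the second
product in $F(k,t)$ is at least $2^{l\delta}\ge4$ times its value at
$t=l\delta$. The first product is at least a quarter of its value at
$t=l\delta$, because
$\prod_{i\ge1}(1-2^{-i})\ge\frac12(1-\sum_{i\ge2}2^{-i})=\frac14$. Hence at
most
\[
q^{c(n-l\delta)}\gauss{n}{l\delta}\gauss{k}{c}\Big/\gauss{k-l\delta}{c}
\]
codewords have $l\delta\le t(U)<(l+1)\delta$. Lemma~\ref{lem:large} with
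$m=\lfloor k/\delta\rfloor\delta$ bounds the number of those with larger
$t(U)$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Both LMRD bounds of \cite{Heinlein} follow from two known observations on the
intersections with $\Gamma$ and one count of vector tuples. Products of
mutually orthogonal subspaces attain the first bound for $d=2k$ and for
$v\le3d/2$. The construction needs any two members of $E$ to span $\F_q^n$
unless $d=2k$, so it does not decide tightness for $k<d<2k$ and $v>3d/2$.

\begin{thebibliography}{99}

\bibitem{AA}
R.~Ahlswede and H.~Aydinian,
On error control codes for random network coding,
in \emph{Workshop on Network Coding, Theory, and Applications}, 2009, 68--73.

\bibitem{Beutelspacher}
A.~Beutelspacher,
Partial spreads in finite projective spaces and partial designs,
\emph{Math. Z.} 145 (1975), 211--229.

\bibitem{Delsarte}
P.~Delsarte,
Bilinear forms over a finite field, with applications to coding theory,
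\emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{ES09}
T.~Etzion and N.~Silberstein,
Error-correcting codes in projective spaces via rank-metric codes and Ferrers
diagrams,
\emph{IEEE Trans. Inform. Theory} 55 (2009), 2909--2919.

\bibitem{ES13}
T.~Etzion and N.~Silberstein,
Codes and designs related to lifted MRD codes,
\emph{IEEE Trans. Inform. Theory} 59 (2013), 1004--1017.

\bibitem{Gabidulin}
E.~M.~Gabidulin,
Theory of codes with maximum rank distance,
\emph{Problemy Peredachi Informatsii} 21 (1985), 3--16.

\bibitem{Heinlein}
D.~Heinlein,
New LMRD bounds for constant dimension codes and improved constructions,
arXiv:1801.04803, 2018.

\bibitem{HK}
D.~Heinlein and S.~Kurz,
Coset construction for subspace codes,
\emph{IEEE Trans. Inform. Theory} 63 (2017), 7651--7660.

\bibitem{HKK}
T.~Honold, M.~Kiermaier, and S.~Kurz,
Partial spreads and vector space partitions,
arXiv:1611.06328, 2016.

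\bibitem{KK}
M.~Kiermaier and S.~Kurz,
On the lengths of divisible codes,
arXiv:1707.00650, 2017.

\bibitem{Kurz19}
S.~Kurz,
A note on the linkage construction for constant dimension codes,
arXiv:1906.09780, 2019.

\bibitem{Kurz20}
S.~Kurz,
Generalized LMRD code bounds for constant dimension codes,
\emph{IEEE Commun. Lett.} 24 (2020), 2100--2103.

\bibitem{NS}
E.~N\u{a}stase and P.~Sissokho,
The maximum size of a partial spread in a finite projective space,
\emph{J. Combin. Theory Ser. A} 152 (2017), 353--362.

\bibitem{SKK}
D.~Silva, F.~R.~Kschischang, and R.~K\"otter,
A rank-metric approach to error control in random network coding,
\emph{IEEE Trans. Inform. Theory} 54 (2008), 3951--3967.

\end{thebibliography}

\end{document}
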